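\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand\theintrothm{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\blhd}{\blacktriangleleft}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ee}{\nopagebreak\mbox{\ }\hfill$\diamond$}

\begin{document}


\title{Nondegeneracy through fixed vectors: a short proof of the Hadamard criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bieliavsky, Gayral, Neshveyev and Tuset proved that a $2$-cocycle on a finite group, trivial on two complementary subgroups, is nondegenerate exactly when its matrix of phases is invertible, and that this matrix is then Hadamard. We give a half-page proof. One matrix coefficient of the relation defining the phases identifies their matrix with a Gram matrix of two orbits in an irreducible representation, and Schur's lemma does the rest. The same formula yields their theorem on dual $2$-cocycles and shows that nondegeneracy can be read off from the sum of the phases.
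\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to simplify the proof of the main result of~\cite{BGNT}. That result concerns exact factorizations $G=P\bowtie N$ of a finite group, that is, pairs of subgroups for which multiplication $P\times N\to G$ is bijective. Multiplication $N\times P\to G$ is then bijective too, so we can define $p\rhd n\in N$ and $p\lhd n\in P$ by
$$
pn=(p\rhd n)(p\lhd n)\qquad(p\in P,\ n\in N).
$$
In the terminology of~\cite{BGNT}, a projective unitary representation $\pi\colon G\to U(H)$ is of \emph{Heisenberg type} if $\dim H=|G|^{1/2}$ and both $\pi|_P$ and $\pi|_N$ are homomorphisms. Its \emph{phase} is the function $\Phi\colon P\times N\to\T$ such that
$$
\Phi(p,n)\,\pi(p)\pi(n)=\pi(p\rhd n)\pi(p\lhd n).
$$
We regard $\Phi$ as a $P\times N$ matrix. Since its entries have modulus one, it is \emph{Hadamard} precisely when it is a scalar multiple of a unitary matrix.

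\begin{introthm}[{\cite[Theorem~A]{BGNT}}]\label{thm:A}
Let $\pi$ be a representation of $G=P\bowtie N$ of Heisenberg type, with phase $\Phi$. The following are equivalent:
\begin{enumerate}
\item $\pi$ is irreducible;
\item $\Phi$ is invertible;
\item $\Phi$ is Hadamard.
\end{enumerate}
When they hold, any representation of Heisenberg type with the same phase is projectively unitarily equivalent to $\pi$. If both representations are normalized so that the image of $pn$ is the product of the images of $p$ and $n$, then they are unitarily equivalent.
\end{introthm}

The idea of our proof fits in one line. Suppose an irreducible representation $\rho$, with the same cocycle as $\pi$, has a $P$-fixed vector $\xi$ and an $N$-fixed vector $\eta$ with $(\xi,\eta)=1$. Such a $\rho$ always exists. In the $(\xi,\eta)$ matrix coefficient of the relation defining $\Phi$, both operators on the right disappear, leaving
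$$
\Phi(p,n)\,\big(\rho(p)\rho(n)\xi,\eta\big)=1.
$$
So $\bar\Phi$ is the matrix of inner products between an orbit of $\xi$ and an orbit of $\eta$. By Schur's lemma it is a multiple of a partial isometry of rank $\dim\rho$, and each of (1)--(3) just says that $\dim\rho=|G|^{1/2}$.

The shortest earlier proof known to us is that of \cite[Theorem~2.5]{BGNT} combined with the shortcut in \cite[Remark~2.6]{BGNT}. It first converts the phase into a bi-$1$-cocycle (Proposition~1.3 there). Using the identities satisfied by $\rhd$, $\lhd$ and this cocycle, it then builds projective representations on $\ell^2(P)$ and $\ell^2(N)$ (Lemma~2.2), checks that the phases define an intertwiner between them (Lemma~2.3), and determines all the intertwiners (Remark~2.6). We keep Schur's lemma and need none of these four steps. No representation has to be written down, and no identity for $\rhd$, $\lhd$ or $\Phi$ is used beyond the definitions.

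The same vectors $\xi$ and $\eta$ also give the second theorem of~\cite{BGNT}. A \emph{dual $2$-cocycle} on $G$ is an invertible $\Omega\in\C G\otimes\C G$ satisfying
\begin{equation}\label{eq:dual}
(\Omega\otimes1)(\Delta\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Delta)(\Omega),\qquad\text{where }\Delta(g)=g\otimes g.
\end{equation}
It is \emph{nondegenerate} if the space $C(G)$ of functions on $G$ is a simple algebra under the product $(f_1\star f_2)(g):=(f_1\otimes f_2)((g\otimes g)\Omega^*)$.

\begin{introthm}[{\cite[Theorem~B]{BGNT}}]\label{thm:B}
Let $G=P\bowtie N$ and let $\Phi\colon P\times N\to\C^\times$ satisfy $\Phi(e,e)=1$. Then
$$
\Omega_\Phi:=|G|^{-1/2}\sum_{p\in P,\,n\in N}\Phi(p,n^{-1})\,p\otimes n
$$
is a dual $2$-cocycle if and only if $\Phi$ is the phase of an irreducible representation of Heisenberg type. In that case $\Omega_\Phi$ is unitary and nondegenerate.
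\end{introthm}

Here our argument avoids the semisimplicity theorem of Movshev~\cite{Mov} used in~\cite{BGNT}. Section~\ref{sec:fixed} proves Theorem~\ref{thm:A} and can be read on its own. Section~\ref{sec:dual} derives the formulation in terms of bi-$1$-cocycles and proves Theorem~\ref{thm:B}.

The tools we use are classical. Selecting an irreducible representation by a nonzero product of sums over two subgroups is the idea behind Young symmetrizers, see~\cite[\S4.2]{FH}. The averaging step is the standard proof that orbits in an irreducible representation are tight frames, see Vale and Waldron~\cite{VW}; Gram matrices of orbits of vectors fixed by a subgroup are studied in~\cite{IJM}. Among related sources of Hadamard matrices, let us mention the mutually unbiased eigenbases of trivially intersecting abelian subgroups~\cite{ACW} and centralizer algebras of monomial representations~\cite{ACDE}. What we add is the Gram matrix formula for the phase and the proofs based on it.

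\medskip

\paragraph{\bf Use of AI tools.} This note, including its proofs, was written by an AI model.

\section{Fixed vectors and nondegeneracy}\label{sec:fixed}

Fix a finite group $G=P\bowtie N$. Inner products are linear in the first variable. We take for granted Schur's lemma and the structure theorem for finite-dimensional C$^*$-algebras: such an algebra is a direct sum of full matrix algebras, and its irreducible $*$-representations are, up to unitary equivalence, the projections onto the summands.

For $\sigma\in Z^2(G;\T)$, the twisted group algebra $\C^\sigma G$ is the C$^*$-algebra with a basis of unitaries $u_g$ $(g\in G)$ such that $u_gu_h=\sigma(g,h)u_{gh}$. Its unital $*$-representations $\rho$ are the unitary \emph{$\sigma$-representations} of $G$, and we write $\rho(g)$ for $\rho(u_g)$. One calls $\sigma$ \emph{nondegenerate} if $\C^\sigma G$ is simple. Counting dimensions, we see that for any irreducible $\sigma$-representation $\rho$,
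\begin{equation}\label{eq:count}
\sigma\text{ is nondegenerate}\iff(\dim\rho)^2=|G|.
\end{equation}

Let us call $\sigma$ \emph{adapted} if it equals $1$ on $P\times P$ and on $N\times N$, so that $p\mapsto u_p$ and $n\mapsto u_n$ are homomorphisms. The \emph{phase} $\Phi\colon P\times N\to\T$ of an adapted cocycle is defined by
\begin{equation}\label{eq:phase}
\Phi(p,n)\,u_pu_n=u_{p\rhd n}u_{p\lhd n}.
\end{equation}

\begin{proposition}\label{prop:gram}
The phase $\Phi$ of an adapted cocycle $\sigma$ is a scalar multiple of a partial isometry, and its rank is the dimension of an irreducible $\sigma$-representation.
\end{proposition}

\begin{proof}
Consider the self-adjoint elements $a:=\sum_{p\in P}u_p$ and $b:=\sum_{n\in N}u_n$. The products $u_nu_p$ form a basis of $\C^\sigma G$, so $ba\ne0$. Choose an irreducible $\sigma$-representation $\rho$, on a space $K$, with $\rho(b)\rho(a)\neq0$. The ranges of $\rho(a)$ and $\rho(b)$ are then not orthogonal, so they contain vectors $\xi$ and $\eta$, respectively, with $(\xi,\eta)=1$. Clearly $\xi$ is fixed by $P$ and $\eta$ by $N$.

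By \eqref{eq:phase},
$$
\Phi(p,n)\big(\rho(p)\rho(n)\xi,\eta\big)=\big(\rho(p\rhd n)\rho(p\lhd n)\xi,\eta\big)=(\xi,\eta)=1,
$$
that is,
\begin{equation}\label{eq:gram}
\overline{\Phi(p,n)}=\big(\rho(n)\xi,\rho(p^{-1})\eta\big).
\end{equation}
Thus $\bar\Phi=Y^*X$, where $X\colon\ell^2(N)\to K$ and $Y\colon\ell^2(P)\to K$ are given by $X\delta_n:=\rho(n)\xi$ and $Y\delta_p:=\rho(p^{-1})\eta$.

The operator $\sum_{g\in G}(\cdot,\rho(g)\xi)\rho(g)\xi$ commutes with $\rho(G)$, so it is a positive scalar by Schur's lemma. As $G=NP$ and $\xi$ is $P$-fixed, this operator equals $|P|\,XX^*$. The same reasoning applies to $\eta$, so there are $\alpha,\beta>0$ such that
\begin{equation}\label{eq:frame}
XX^*=\sum_{n\in N}(\cdot,\rho(n)\xi)\rho(n)\xi=\alpha1,\qquad YY^*=\sum_{p\in P}(\cdot,\rho(p)\eta)\rho(p)\eta=\beta1.
\end{equation}
Hence $(\alpha\beta)^{-1/2}\bar\Phi$ is a coisometry onto $K$ followed by an isometry. It is therefore a partial isometry of rank $\dim K$, and so is its complex conjugate.
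\end{proof}

The criterion for cocycles, \cite[Corollary~2.7]{BGNT}, follows at once.

\begin{theorem}\label{thm:main}
For an adapted cocycle $\sigma$ with phase $\Phi$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is nondegenerate;
\item $\Phi$ is invertible;
\item $\Phi$ is Hadamard.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:gram} and \eqref{eq:count}, condition (1) says that $(\rank\Phi)^2=|P|\,|N|$. For a $P\times N$ matrix this means $\rank\Phi=|P|=|N|$, which is (2). A partial isometry is invertible if and only if it is unitary, so (2) is equivalent to (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The cocycle $\sigma$ of $\pi$ is adapted and has phase $\Phi$. Applying \eqref{eq:count} to an irreducible constituent of $\pi$, we see that $\pi$ is irreducible if and only if $\sigma$ is nondegenerate. So (1)--(3) are equivalent by Theorem~\ref{thm:main}.

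For uniqueness, multiply the operators $\pi(g)$ by scalars to arrange $\pi(pn)=\pi(p)\pi(n)$. This changes neither $\pi|_P$, $\pi|_N$ nor $\Phi$. Writing $n_1p_2=pn$, we then have
$$
\pi(p_1n_1)\pi(p_2n_2)=\Phi(p,n)\,\pi(p_1p)\pi(nn_2)=\Phi(p,n)\,\pi(p_1n_1p_2n_2),
$$
so the cocycle is determined by $\Phi$. Two normalized representations with the same invertible phase are thus irreducible $*$-representations of the same full matrix algebra, hence unitarily equivalent.
\end{proof}

The proposition also reduces the test for nondegeneracy to the evaluation of a single sum.

\begin{corollary}\label{cor:sum}
The phase of any adapted cocycle $\sigma$ satisfies
$$
\sum_{p\in P,\,n\in N}\Phi(p,n)=\frac{|G|}{\rank\Phi}.
$$
In particular, $\sigma$ is nondegenerate if and only if this sum equals $|G|^{1/2}$.
\end{corollary}

\begin{proof}
Since $(\alpha\beta)^{-1/2}\Phi$ is a partial isometry, we have $\Phi\Phi^*\Phi=\alpha\beta\,\Phi$ and
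\begin{equation}\label{eq:const}
\alpha\beta\,\rank\Phi=\operatorname{Tr}(\Phi\Phi^*)=|G|.
\end{equation}
As $\Phi(e,n)=\Phi(p,e)=1$, the $(e,e)$ entry of the first identity reads $\sum_{p,n}\overline{\Phi(p,n)}=\alpha\beta$.
\end{proof}

\begin{remark}
In the language of~\cite{BGNT}, $\rho$ is the common irreducible constituent of the two representations on $\ell^2(P)$ and $\ell^2(N)$, and $Y^*X$ is, up to the relabelling $p\mapsto p^{-1}$, the factorization of their Fourier-type operator through it. So Proposition~\ref{prop:gram} could also be extracted from \cite[Remark~2.6]{BGNT}. The point of starting from $\rho$ is that the phase then emerges from \eqref{eq:phase} with nothing to verify.\ee
\end{remark}

\section{Bi-\texorpdfstring{$1$}{1}-cocycles and dual cocycles}\label{sec:dual}

Put $p\blhd n:=(p^{-1}\lhd n)^{-1}$, so that
\begin{equation}\label{eq:swap}
n^{-1}p=(p\blhd n)(p^{-1}\rhd n)^{-1}.
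\end{equation}
Following~\cite{BGNT}, we call $\E\colon P\times N\to\C^\times$ a \emph{bi-$1$-cocycle} if
\begin{equation}\label{eq:bi}
\E(p_1p_2,n)=\E(p_1,n)\E(p_2,p_1^{-1}\rhd n),\qquad \E(p,n_1n_2)=\E(p,n_1)\E(p\blhd n_1,n_2).
\end{equation}
These relations force $\E(e,n)=\E(p,e)=1$. The next lemma says that bi-$1$-cocycles are another notation for phases. It goes back to Mackey~\cite{Mac}, see \cite[Proposition~1.3]{BGNT}, and we include a direct proof.

\begin{lemma}\label{lem:dictionary}
If $\Phi$ is the phase of an adapted cocycle, then $\E(p,n):=\Phi(p^{-1},n)$ is a bi-$1$-cocycle. Conversely, any bi-$1$-cocycle $\E$ satisfies $\E^{|G|}=1$, and
$$
\sigma_\E(p_1n_1,p_2n_2):=\E(p_2,n_1^{-1})
$$
is an adapted cocycle with phase $\Phi(p,n)=\E(p^{-1},n)$.
\end{lemma}

\begin{proof}
For the first claim, use \eqref{eq:phase} to reorder $u_{p_2}^{-1}u_{p_1}^{-1}u_n$ and $u_p^{-1}u_{n_1}u_{n_2}$, in one step and in two steps. Comparing the scalars gives \eqref{eq:bi}.

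Now let $\E$ be a bi-$1$-cocycle. Each map $n\mapsto p\rhd n$ permutes $N$, being the translation by $p$ on $G/P$. So the first relation in \eqref{eq:bi} shows that $\chi(p):=\prod_n\E(p,n)$ is a character of $P$. The product of the second relation over $n_2$ gives $\E(p,n)^{|N|}=\chi(p)/\chi(p\blhd n)$, whence $\E^{|G|}=1$.

The function $\sigma_\E$ is left $P$-invariant in its first variable and right $N$-invariant in its second. It is therefore enough to check $\sigma_\E(g,h)\sigma_\E(gh,k)=\sigma_\E(g,hk)\sigma_\E(h,k)$ for $g=n_1^{-1}$, $h=p_1n_2^{-1}$ and $k=p_2$. By \eqref{eq:swap} this reads
$$
\E(p_1,n_1)\,\E\big(p_2,n_2(p_1^{-1}\rhd n_1)\big)=\E\big(p_1(p_2\blhd n_2),n_1\big)\,\E(p_2,n_2),
$$
and by \eqref{eq:bi} both sides equal $\E(p_1,n_1)\E(p_2,n_2)\E(p_2\blhd n_2,p_1^{-1}\rhd n_1)$. The cocycle $\sigma_\E$ is adapted and equals $1$ on $P\times N$, so $u_n^{-1}u_p=\E(p,n)u_{p\blhd n}u_{p^{-1}\rhd n}^{-1}$. Taking inverses we get $\Phi(p^{-1},n)=\E(p,n)$.
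\end{proof}

Together with Theorem~\ref{thm:main}, this gives the form of the criterion stated in \cite[Theorem~2.5]{BGNT}.

\begin{corollary}
For a bi-$1$-cocycle $\E$, nondegeneracy of $\sigma_\E$, invertibility of the matrix $(\E(p,n))_{p,n}$ and the Hadamard property of this matrix are equivalent.
\end{corollary}

We turn to Theorem~\ref{thm:B}. Its algebraic part is \cite[Proposition~1.7]{BGNT}, which we prove by the same comparison of coefficients.

\begin{lemma}\label{lem:identity}
Let $\Phi\colon P\times N\to\C^\times$ satisfy $\Phi(e,e)=1$. Then \eqref{eq:dual} holds for $\Omega_\Phi$ if and only if $\E(p,n):=\Phi(p^{-1},n)$ is a bi-$1$-cocycle.
\end{lemma}

\begin{proof}
Put $J:=\sum_{p,n}\E(p,n)\,p\otimes n$. Applying the linear antiautomorphism $g\mapsto g^{-1}$ in each tensor factor turns \eqref{eq:dual} into
$$
(\Delta\otimes\iota)(J)(J\otimes1)=(\iota\otimes\Delta)(J)(1\otimes J).
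$$
Both sides are supported on $P\times G\times N$. Every element of this set has the form $(p_1p_2,g,n_1n_2)$ with $g=p_1(p_1^{-1}\rhd n_1)=n_1(p_1\blhd n_1)$, and its two coefficients agree if and only if
$$
\E(p_1,n_1n_2)\E(p_2,p_1^{-1}\rhd n_1)=\E(p_1p_2,n_1)\E(p_1\blhd n_1,n_2).
$$
This identity is a consequence of \eqref{eq:bi}. Conversely, its cases $p_2=n_1=e$ and $p_1=n_2=e$ give $\E(p,e)=\E(e,n)=1$, after which the cases $n_2=e$ and $p_2=e$ give \eqref{eq:bi}.
\end{proof}

To decide when $\Omega_\Phi$ is invertible, we identify it with the element $ba$ from the proof of Proposition~\ref{prop:gram}.

\begin{proposition}\label{prop:dual}
Let $\sigma$ be an adapted cocycle with phase $\Phi$. If $\Omega_\Phi$ is invertible, then $\sigma$ is nondegenerate. If $\sigma$ is nondegenerate, then $\Omega_\Phi$ is unitary and the algebra $(C(G),\star)$ is simple.
\end{proposition}

\begin{proof}
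We keep the notation of the proof of Proposition~\ref{prop:gram}. Give $\C P\otimes\C N$ and $\C^\sigma G$ the inner products for which the elements $p\otimes n$ and $u_g$ are orthonormal. Then $\theta(p\otimes n):=u_pu_n^{-1}$ defines a unitary map between them. Summing \eqref{eq:phase} over $p$ and $n$, we get $\theta(\Omega_\Phi)=|G|^{-1/2}ba$, and hence
$$
w_{p,n}:=\theta\big((p\otimes n)\Omega_\Phi\big)=|G|^{-1/2}\,u_p\,ba\,u_n^{-1}.
$$
So $\Omega_\Phi$ is invertible if and only if the $w_{p,n}$ span $\C^\sigma G$, and it is unitary if and only if they are orthonormal. They are unit vectors in any case, because $|\Phi|=1$.

Assume that the $w_{p,n}$ span, and let $z\in\C^\sigma G$ be central. Since $bu_nu_pa=ba$ for all $n$ and $p$, we have $zba=bza=\lambda ba$ for some $\lambda\in\C$. Then $z-\lambda1$ annihilates every $w_{p,n}$, so $z=\lambda1$. Thus $\C^\sigma G$ has trivial center and is simple.

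Assume now that $\sigma$ is nondegenerate. Then $\rho\colon\C^\sigma G\to B(K)$ is an isomorphism and $\dim K=|P|=|N|=|G|^{1/2}$. By \eqref{eq:frame}, $X$ and $Y$ are multiples of unitaries, so $(\rho(n)\xi)_n$ and $(\rho(p)\eta)_p$ are orthogonal bases of $K$. The group $N$ permutes the first basis transitively, so its fixed vectors form a line, necessarily $\C\eta$. Likewise the $P$-fixed vectors form the line $\C\xi$. Therefore $\rho(ba)$ is proportional to $(\cdot,\xi)\eta$, and $\rho(w_{p,n})$ is proportional to $(\cdot,\rho(n)\xi)\rho(p)\eta$. These operators are pairwise orthogonal for the Hilbert--Schmidt inner product. Our inner product on $\C^\sigma G$ comes from the trace $u_g\mapsto\delta_{g,e}$, so it is a multiple of the Hilbert--Schmidt one. Hence $\Omega_\Phi$ is unitary.

Finally, for $S\in B(K)$ put $f_S(g):=(S\rho(g)\eta,\rho(g)\xi)$; this symbol map is a counterpart of the Kohn--Nirenberg type quantization in~\cite{BGNT}. Using first \eqref{eq:gram} and then \eqref{eq:frame}, we compute
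\begin{align*}
(f_S\star f_T)(g)&=|G|^{-1/2}\sum_{p,n}\overline{\Phi(p^{-1},n)}\,f_S(gp)f_T(gn)\\
&=|G|^{-1/2}\sum_{p,n}\big(T\rho(g)\eta,\rho(g)\rho(n)\xi\big)\big(\rho(n)\xi,\rho(p)\eta\big)\big(S\rho(g)\rho(p)\eta,\rho(g)\xi\big)\\
&=|G|^{-1/2}\alpha\beta\,f_{ST}(g).
\end{align*}
By \eqref{eq:const} we have $\alpha\beta=|G|^{1/2}$. So $S\mapsto f_S$ is a homomorphism $B(K)\to(C(G),\star)$, and it is nonzero because $f_1=1$. As $B(K)$ is simple of dimension $|G|$, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $\Omega_\Phi$ is a dual $2$-cocycle, then by Lemmas~\ref{lem:identity} and~\ref{lem:dictionary} the function $\Phi$ is the phase of an adapted cocycle $\sigma$. By Proposition~\ref{prop:dual} this cocycle is nondegenerate, so an irreducible $\sigma$-representation is of Heisenberg type and has phase $\Phi$.

Conversely, the cocycle of an irreducible representation of Heisenberg type with phase $\Phi$ is adapted, and it is nondegenerate by \eqref{eq:count}. The two lemmas give \eqref{eq:dual} for $\Omega_\Phi$, and Proposition~\ref{prop:dual} shows that $\Omega_\Phi$ is unitary and nondegenerate.
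\end{proof}

\end{document}
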